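\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,mathtools,tikz,hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mG}{\mathbb{G}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\mfg}{\mathfrak{g}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\dif}{\mathrm{d}}
\newcommand{\p}{\partial}
\newcommand{\bond}{\mathbf{e}}
\newcommand{\one}{\mathbf{1}}

\title[Makeenko--Migdal equations from lattice to continuum]{Makeenko--Migdal equations for 2D Yang--Mills:\\ a short proof of the continuum limit}
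\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Shen, Smith and Zhu proved that the master loop equations of lattice Yang--Mills theory on $(\eps\Z)^2$ converge to the Makeenko--Migdal equations on the plane. We give a short proof of their theorem. A negative deformation is exactly a transfer of area between two faces, and the matching positive deformation is recovered from a second difference. The limit is taken in a finite-dimensional space of polynomials, so no character expansion or local limit theorem is needed.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

This paper gives a short proof of the theorem of Shen, Smith and Zhu \cite{SSZ} that the lattice master loop equations of two-dimensional Yang--Mills theory turn into the continuum ones as the mesh goes to zero. We begin with the two models and their equations.

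Let $G=U(N)$, with Lie algebra $\mfg$. Put $\tr=\frac1N\Tr$, and give $N\times N$ matrices the inner product $\langle X,Y\rangle=N\operatorname{Re}\Tr(XY^*)$, with norm $|\cdot|$. A lattice configuration assigns a matrix $Q_\bond\in G$ to each oriented bond $\bond$ of $(\eps\Z)^2$, with $Q_{\bond^{-1}}=Q_\bond^{-1}$. The holonomy $Q_\gamma$ of a path $\gamma$ is the product of its bond variables from left to right. The Wilson loop of a closed path $l$ is $W_l=\tr Q_l$. In a box $\Lambda$, the Wilson model at inverse coupling $\eps^{-2}$ is the probability measure
\begin{equation}\label{e:model}
\prod_{p\subset\Lambda}S^\eps(Q_p)\prod_{\bond\subset\Lambda}\dif Q_\bond,
\qquad
S^\eps(U)=\frac1{Z^\eps}e^{-\eps^{-2}N\operatorname{Re}\Tr(I-U)}=\frac1{Z^\eps}e^{-|U-I|^2/2\eps^2}.
\end{equation}
The products run over unoriented plaquettes and bonds, Haar measures have mass one, and $Z^\eps$ makes $S^\eps$ a probability density. The expectations that we consider do not depend on $\Lambda$ once it is large (Lemma~\ref{l:marked}), so they are also the infinite volume expectations.

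A \emph{location} $x$ in a lattice loop $l$ is one occurrence of a bond $\bond$. Read $l$ starting from $x$, and read each of the two plaquettes $p$ containing $\bond$ starting with $\bond$. The \emph{negative} and \emph{positive deformations} of $l$ are $l\ominus_xp=p^{-1}l$ and $l\oplus_xp=pl$. Set
\begin{equation}\label{e:D}
\cD_x(l)=\frac1{2\eps^2}\sum_{p}\big(\E W_{l\ominus_xp}-\E W_{l\oplus_xp}\big).
\end{equation}
The lattice master loop equation at $x$ is
\begin{equation}\label{e:lattice}
\E W_l=\cD_x(l)+\sum_{l=\bond\gamma\bond^{-1}\gamma'}\E\big(W_\gamma W_{\gamma'}\big)-\sum_{l=\bond\gamma\bond\gamma'}\E\big(W_{\bond\gamma}W_{\bond\gamma'}\big),
\end{equation}
where the \emph{splitting} sums run over the other occurrences of $\bond^{-1}$ and of $\bond$. This single-location form is due to Cao, Park and Sheffield \cite{CPS}; see \cite[(1.5)]{SSZ}. Equations summed over locations were proved earlier in \cite{Cha,SSZloop}, and a version for general actions is in \cite{Lem}.

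The continuum theory on the plane was constructed in \cite{GKS,Dri89}. Its Wilson loop expectations are smooth functions of the areas of the faces cut out by the loop, given by Driver's formula (Section~\ref{s:driver}). Let $l$ be a loop with finitely many simple crossings, and let $v$ be one of them. Label the edges leaving $v$ by $e_1,\dots,e_4$ in cyclic order, so that
\begin{equation}\label{e:loop}
l=l_1l_2,\qquad l_1=e_1Ae_4^{-1},\qquad l_2=e_2Be_3^{-1}.
\end{equation}
After subdividing edges if necessary, the $e_i$ are four different edges and the paths $A,B$ do not use them. Let $F_i$ be the face between $e_i$ and $e_{i+1}$, with indices modulo $4$, and let $t_i$ be its area (Figure~\ref{f:crossing}). These faces need not be distinct, and $\p_{t_i}$ means zero if $F_i$ is unbounded. The continuum equation is
\begin{equation}\label{e:MM}
(\p_{t_1}-\p_{t_2}+\p_{t_3}-\p_{t_4})\,\E W_l=\E\big(W_{l_1}W_{l_2}\big).
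\end{equation}
It goes back to Makeenko and Migdal \cite{MM} and, in this form, to Kazakov and Kostov \cite{KK}, who also studied the planar lattice model at $N=\infty$ \cite{KK81}. L\'evy \cite{Levy} gave the first proof, and others are in \cite{Dah,DHK,Dri19,PPSY}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.3]
\fill (0,0) circle (1.2pt); \node at (0,-0.25) {$v$};
\draw[thick,->] (0,0)--(1,1) node[right] {$e_1$};
\draw[thick,->] (0,0)--(-1,1) node[left] {$e_2$};
\draw[thick,->] (0,0)--(-1,-1) node[left] {$e_3$};
\draw[thick,->] (0,0)--(1,-1) node[right] {$e_4$};
\node at (0,0.8) {$F_1$}; \node at (-0.8,0) {$F_2$};
\node at (0,-0.8) {$F_3$}; \node at (0.8,0) {$F_4$};
\begin{scope}[xshift=4.5cm]
\draw[very thick,->] (0,-0.25)--(0,0.25); \node at (0.25,0) {$e_0^\eps$};
\draw[thick,->] (0,0.25)--(0.5,0.25)--(0.5,0.625)--(1,0.625)--(1,1) node[right] {$e_1^\eps$};
\draw[thick,->] (0,0.25)--(-0.5,0.25)--(-0.5,0.625)--(-1,0.625)--(-1,1) node[left] {$e_2^\eps$};
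\draw[thick,->] (0,-0.25)--(-0.5,-0.25)--(-0.5,-0.625)--(-1,-0.625)--(-1,-1) node[left] {$e_3^\eps$};
\draw[thick,->] (0,-0.25)--(0.5,-0.25)--(0.5,-0.625)--(1,-0.625)--(1,-1) node[right] {$e_4^\eps$};
\node at (0,0.8) {$F_1^\eps$}; \node at (-1,0) {$F_2^\eps$};
\node at (0,-0.8) {$F_3^\eps$}; \node at (1,0) {$F_4^\eps$};
\end{scope}
\end{tikzpicture}
\caption{A simple crossing, and a sketch of its lattice approximation.}
\label{f:crossing}
\end{figure}

Convergence of the lattice Wilson loop expectations was proved by Driver \cite{Dri89}; see \cite{DN,LN} for recent universality theorems on surfaces. It does not by itself identify the limit of the deformation terms, which carry a factor $\eps^{-2}$. The analysis of these terms in \cite{SSZ} combines a Gaussian approximation that is quantitative in the representation, the Peter--Weyl expansion, and tail estimates based on \cite{BS}. It produces integrals of gradients of heat kernels. Integration by parts turns these into area derivatives and correction terms, and the corrections cancel among three loop equations.

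\subsection{Main results}

As in \cite{SSZ}, the crossing is replaced on the lattice by a short edge $e_0^\eps$ that is traversed twice:
\begin{equation}\label{e:loopeps}
l^\eps=l_1^\eps l_2^\eps,\qquad
l_1^\eps=e_0^\eps e_1^\eps A^\eps(e_4^\eps)^{-1},\qquad
l_2^\eps=e_0^\eps e_2^\eps B^\eps(e_3^\eps)^{-1}.
\end{equation}
Definition~\ref{d:approx} gives the precise conditions. Let $x$ and $y$ be any locations in the first and second passage through $e_0^\eps$. For $i=1,\dots,4$, let $x_i$ be any location in the passage through $e_i^\eps$. All six may depend on $\eps$ in an arbitrary way. At these locations \eqref{e:lattice} reads
\begin{equation}\label{e:six}
\cD_{x_i}(l^\eps)=\E W_{l^\eps},\qquad
\cD_x(l^\eps)=\cD_y(l^\eps)=\E W_{l^\eps}+\E\big(W_{l_1^\eps}W_{l_2^\eps}\big).
\end{equation}
Hence, for constants with $a_0+\dots+a_4=1$ and $b_1+b_2=1$, the lattice equations combine to
\begin{equation}\label{e:comb}
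b_1\cD_x(l^\eps)+b_2\cD_y(l^\eps)-a_0\E W_{l^\eps}-\sum_{i=1}^4a_i\cD_{x_i}(l^\eps)=\E\big(W_{l_1^\eps}W_{l_2^\eps}\big).
\end{equation}

\begin{theorem}\label{t:main}
Let $\{l^\eps\}$ be a lattice approximation of $l$ with respect to $v$. As $\eps\to0$,
\begin{align}
\cD_{x_i}(l^\eps)&\to\E W_l\qquad(i=1,\dots,4),\label{e:main1}\\
\cD_x(l^\eps),\ \cD_y(l^\eps)&\to\E W_l+(\p_{t_1}-\p_{t_2}+\p_{t_3}-\p_{t_4})\,\E W_l.\label{e:main2}
\end{align}
Moreover, the left and right sides of \eqref{e:comb} converge to the left and right sides of \eqref{e:MM}, respectively.
\end{theorem}

This is \cite[Theorem~1.3]{SSZ} in its precise form. The choice $b_1=1$, $a_1=a_3=\frac12$ is Theorem~5.8 there, and general coefficients give Corollary~5.9. Like \cite{SSZ}, we do not assume \eqref{e:MM}, but obtain it as a consequence. We also recover the limit of each pair of deformations found there (Remark~\ref{r:Im}).

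The proof rests on two observations. Suppose that the plaquette $p$ lies in a face $F$, and that $F'$ is the face on the other side of the strand being deformed. First, the negative deformation moves one plaquette of area from $F$ to $F'$, and this is an exact identity between expectations. Second, with $U=Q_p$,
\[
W_{l\ominus_xp}+W_{l\oplus_xp}-2W_l=\tr\big((U+U^{-1}-2I)Q_l\big).
\]
The matrix $U+U^{-1}-2I$ is already of order $\eps^2$, with mean close to $-\eps^2I$. Its correlation with $Q_l$ is therefore negligible, and the positive deformation is determined by the negative one. Each plaquette then contributes $(\p_{t_{F'}}-\p_{t_F}+\frac12)\E W_l$ to the limit of \eqref{e:D}, and the theorem follows by adding two such terms. To turn area differences into derivatives, we use that $W_l$ is a polynomial in independent face holonomies. This reduces the analysis to the powers of one matrix of fixed size.

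Several ingredients come from earlier work. The approximations and the choice of locations are those of \cite{SSZ}. That paper points out that negative deformations resemble discrete area derivatives. It also notices, in the proofs of its Lemmas~5.6 and~5.7, that a deformation keeps its value when it slides off $e_0^\eps$ along the boundary of a face. Lemma~\ref{l:faces} is the usual passage to lasso variables \cite{Dri89,Levy,DHK}. Lemma~\ref{l:marked} is Migdal's subdivision argument \cite{Mig,Dri89} with one plaquette kept, and Lemma~\ref{l:gauss} is Laplace's method. We prove all three. What we add is the treatment of positive deformations by a second difference, and the finite-dimensional argument that replaces the spectral estimates.

\medskip
\noindent\textbf{Structure of the paper.}
Section~\ref{s:tools} sets up graphs and the two exact formulas that we need. Section~\ref{s:gauss} contains the approximation lemmas. Section~\ref{s:simple} illustrates the method on simple loops, and Section~\ref{s:general} proves Theorem~\ref{t:main}. Section~\ref{s:ext} treats strings and the groups $SU(N)$ and $SO(N)$.

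\section{Notation and some basic tools}\label{s:tools}

\subsection{Notation}
Let $(L_j)$ be an orthonormal basis of $\mfg$. It satisfies
\begin{equation}\label{e:casimir}
\sum_jL_j^2=-I.
\end{equation}
For $X\in\mfg$ put $\cL_Xf(g)=\frac{\dif}{\dif s}\big|_{s=0}f(e^{sX}g)$. Write $\cL_j=\cL_{L_j}$ and $\Delta=\sum_j\cL_j^2$, and let $\rho_t$ be the heat kernel of $\frac12\Delta$. Convolution is
\[
(f*h)(g)=\int f(U)h(U^{-1}g)\,\dif U=\int f(gV^{-1})h(V)\,\dif V,
\]
and $S_k^\eps$ is the $k$th convolution power of $S^\eps$. Both $S_k^\eps$ and $\rho_t$ are invariant under conjugation and inversion. We set $S_\infty^\eps=\rho_\infty=1$. A \emph{polynomial} in unitary matrices means a polynomial in their entries and the conjugates of their entries.

\subsection{Driver's formula and lattice approximations}\label{s:driver}

Graphs are finite, connected and embedded in the plane. Each face $F$ has a boundary walk $\p F$ and an area $t_F$. We write $t$ for the vector of areas of the bounded faces, $\one_F$ for its coordinate vectors, and $\p_F=\p/\p t_F$. For the unbounded face we set $t_F=\infty$, $\one_F=0$ and $\p_F=0$.

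Attach a variable $Q_e\in G$ to each edge of a graph $\mG$, with $Q_{e^{-1}}=Q_e^{-1}$. For a function $f$ of these variables, define
\begin{equation}\label{e:Phi}
\Phi_f(t)=\int f(Q)\prod_F\rho_{t_F}(Q_{\p F})\,\dif Q,\qquad
\Phi_f^\eps(t)=\int f(Q)\prod_FS^\eps_{t_F/\eps^2}(Q_{\p F})\,\dif Q.
\end{equation}
In the second formula the finite areas are positive multiples of $\eps^2$. The weights do not depend on the starting point or orientation of $\p F$.

Call $f$ \emph{gauge invariant} if it is unchanged by $Q_e\mapsto g_uQ_eg_{u'}^{-1}$ for every assignment $g$ of elements of $G$ to the vertices, where $e$ runs from $u$ to $u'$. Driver's formula \cite[Theorem~6.4]{Dri89} states that the continuum expectation of such an $f$ is $\Phi_f(t)$. One may equally take it as the definition, as in \cite{Levy}. The derivatives in \eqref{e:MM} are those of $\Phi_{W_l}$.

\begin{definition}\label{d:approx}
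Let $l$ be a loop in $\mG$. A \emph{lattice approximation} consists, for each small $\eps$, of a graph $\mG^\eps$ whose edges are lattice paths, a loop $l^\eps$ in $\mG^\eps$, an injection $e\mapsto e^\eps$ of edges and a bijection $F\mapsto F^\eps$ of faces, such that:
\begin{enumerate}
\item the remaining edges of $\mG^\eps$, called \emph{short}, are pairwise disjoint and not closed;
\item erasing the short edges and the superscripts from the words $\p F^\eps$ and $l^\eps$ gives $\p F$ and $l$;
\item the area $t_F^\eps$ of $F^\eps$ tends to $t_F$.
\end{enumerate}
For $l$ as in \eqref{e:loop}, the approximation is \emph{with respect to $v$} if $l^\eps$ has the form \eqref{e:loopeps}, where $e_0^\eps$ is a short edge not used by $A^\eps$ or $B^\eps$.
\end{definition}

These include the approximations of \cite[Sections~2.3 and~5.2]{SSZ}, where the short edges and the area errors are also required to be $O(\eps)$. We write $k_F=t_F^\eps/\eps^2$, and take $\eps$ so small that every $k_F\ge2$.

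\begin{lemma}[Face variables]\label{l:faces}
Fix a starting point and an orientation of $\p F$ for each bounded face $F$ of a graph. There are distinct edges $e_F$ such that replacing the variables $Q_{e_F}$ by $g_F=Q_{\p F}$, and keeping the others, is a bijection that preserves product Haar measure. Each old variable is a word in the new variables and their inverses.
\end{lemma}

\begin{proof}
Take a spanning tree of the dual graph, rooted at the unbounded face, and let $e_F$ be the edge dual to the link from $F$ to its parent. Then $e_F$ occurs exactly once in $\p F$, and any other $e_H$ in $\p F$ belongs to a child $H$ of $F$. Make the replacements one at a time, parents before children. Each has the form $Q_{e_F}\mapsto\alpha Q_{e_F}^{\pm1}\beta$, where $\alpha,\beta$ are words in the other current variables. It thus preserves Haar measure and is inverted by a word.
\end{proof}

Consequently, under a measure $\prod_F\sigma_F(Q_{\p F})\,\dif Q$ built from probability densities $\sigma_F$ on the bounded faces, the new variables are independent. Each $g_F$ has density $\sigma_F$, and the other variables are Haar distributed. In particular \eqref{e:model} has mass one.

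\begin{lemma}[A marked plaquette]\label{l:marked}
Let $\mG^\eps$ lie in the interior of $\Lambda$. Let $\bond$ be a bond of $\mG^\eps$, let $p$ be a plaquette beginning with $\bond$, and let $F^\eps$ be the face containing $p$. Read $\p F^\eps$ beginning with $\bond$, on the side where $p$ lies. Then $U=Q_p$ and the bond variables of $\mG^\eps$ have joint density
\begin{equation}\label{e:marked}
S^\eps(U)\,S^\eps_{k_F-1}(U^{-1}Q_{\p F^\eps})\prod_{H\ne F}S^\eps_{k_H}(Q_{\p H^\eps}).
\end{equation}
\end{lemma}

\begin{proof}
Multiply \eqref{e:model} by a test function $\psi(Q_p)$, and integrate out the bonds not in $\mG^\eps$ as follows. Regard the plaquettes as cells with weight $S^\eps$, except that $p$ has weight $\psi S^\eps$. Regard the exterior of $\Lambda$ as one more cell, with weight $1$. Inside each face, grow a region by adding one cell at a time. In $F^\eps$, start from $p$ and always read the boundary from $\bond$.

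Suppose that the current region has weight $\Psi(\alpha z\beta)$, where $\alpha z\beta$ is its boundary holonomy and $z$ is the variable of a bond, not in $\mG^\eps$, that separates it from a new cell. That cell has weight $\sigma(z^{-1}\gamma)$ for a class function $\sigma$, and no other weight contains $z$. Substituting $V=\beta^{-1}z^{-1}\gamma\beta$ gives
\[
\int\Psi(\alpha z\beta)\,\sigma(z^{-1}\gamma)\,\dif z=\int\Psi(\alpha\gamma\beta V^{-1})\,\sigma(V)\,\dif V=(\Psi*\sigma)(\alpha\gamma\beta).
\]
So the bond disappears, and the enlarged region has weight $\Psi*\sigma$ evaluated at its own boundary holonomy. Here $\Psi$ need not be a class function. Continue until each face is a single region.

Deleting a bond between two different regions does not disconnect a graph. The surviving bonds therefore form a connected graph that contains $\mG^\eps$ and has the same number of faces. By Euler's formula, it is $\mG^\eps$ with trees attached. A walk around a tree has trivial holonomy, so the final boundary holonomies are the $Q_{\p H^\eps}$. Thus each $H\ne F$ has weight $S^\eps_{k_H}(Q_{\p H^\eps})$, and $F$ has weight $\big((\psi S^\eps)*S^\eps_{k_F-1}\big)(Q_{\p F^\eps})$. This includes the unbounded face, since convolving a probability density with $1$ gives $1$. As $\psi$ is arbitrary, \eqref{e:marked} follows.
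\end{proof}

We will use the following gauge fixing. Under Haar measure on the bonds, the edge holonomies of $\mG^\eps$ are independent and Haar distributed. \emph{The Haar integral of a gauge invariant function of them is unchanged if all short edge variables are set to $I$.} Indeed, a gauge transformation at one end of each short edge achieves this, and it only translates the other variables. Integrating \eqref{e:marked} over $U$ and using Definition~\ref{d:approx}(2), we obtain the lattice form of Driver's formula:
\begin{equation}\label{e:discrete}
\E W_{l^\eps}=\Phi^\eps_{W_l}(t^\eps),\qquad
\E\big(W_{l_1^\eps}W_{l_2^\eps}\big)=\Phi^\eps_{W_{l_1}W_{l_2}}(t^\eps).
\end{equation}

\section{Approximation lemmas}\label{s:gauss}

\begin{lemma}\label{l:gauss}
As $\eps\to0$, uniformly for $f$ in bounded subsets of $C^3(G)$,
\[
\int f(U)S^\eps(U)\,\dif U=f(I)+\frac{\eps^2}2\Delta f(I)+o(\eps^2).
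\]
\end{lemma}

\begin{proof}
Let $\Omega\subset\mfg$ consist of the matrices with spectrum in $i(-\pi,\pi)$. The exponential maps $\Omega$ diffeomorphically onto a set of full Haar measure. It pulls Haar measure back to a bounded continuous density $J$ with $J(0)>0$. If $U$ has density $S^\eps$ and $U=e^{\eps X}$ with $\eps X\in\Omega$, then the density of $X$ is proportional to
\[
\one_{\{\eps X\in\Omega\}}\,J(\eps X)\,e^{-|e^{\eps X}-I|^2/2\eps^2}.
\]
This tends pointwise to $J(0)e^{-|X|^2/2}$. It is at most $Ce^{-2|X|^2/\pi^2}$, because $|e^{i\theta}-1|\ge2|\theta|/\pi$ for $|\theta|\le\pi$. By dominated convergence, the covariance of $X$ tends to the identity and $\E|X|^3$ stays bounded. Also $\E X=0$, since $U$ and $U^{-1}$ have the same law. Now take expectations in
\[
f(e^{\eps X})=f(I)+\eps\cL_Xf(I)+\frac{\eps^2}2\cL_X^2f(I)+O\big(\eps^3|X|^3\|f\|_{C^3}\big).\qedhere
\]
\end{proof}

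\begin{lemma}\label{l:area}
Let $f$ be a polynomial in the edge variables of $\mG$. Then $\Phi_f$ is smooth. If $s^\eps\to t$ is a family of area vectors with entries in $\eps^2\Z$, and $F,F'$ are faces, then
\[
\Phi_f^\eps(s^\eps)\to\Phi_f(t),\qquad
\frac{\Phi_f^\eps(s^\eps+\eps^2\one_{F'}-\eps^2\one_F)-\Phi_f^\eps(s^\eps)}{\eps^2}\to(\p_{F'}-\p_F)\Phi_f(t).
\]
\end{lemma}

\begin{proof}
Pass to the variables of Lemma~\ref{l:faces}, and integrate out all of them except the $g_F$. This turns $f$ into a polynomial in the $g_F$ that does not depend on $\eps$ or on the areas. By linearity we may replace it by a product $\prod_F\phi_F(g_F)$, where each $\phi_F$ lies in the space $\cP$ of polynomial functions on $G$ of degree at most some fixed $n$.

The space $\cP$ is finite-dimensional and invariant under translations. It is therefore preserved by $\Delta$ and by the operator $T_\eps\phi(g)=\int\phi(Ug)S^\eps(U)\,\dif U$. Lemma~\ref{l:gauss} gives $T_\eps=\mathrm{Id}+\frac{\eps^2}2\Delta+o(\eps^2)$ on $\cP$. Hence $M_\eps=\eps^{-2}\log T_\eps$ is defined for small $\eps$ and tends to $\frac12\Delta$. Since $\int\phi S_k^\eps=(T_\eps^k\phi)(I)$, we have
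\[
\Phi_f^\eps(s)=\prod_F\big(e^{s_FM_\eps}\phi_F\big)(I),\qquad
\Phi_f(s)=\prod_F\big(e^{s_F\Delta/2}\phi_F\big)(I).
\]
The first expression is a smooth function of real $s$. It converges to the second locally uniformly, together with its first derivatives. Both limits follow.
\end{proof}

\section{Simple loops}\label{s:simple}

This section is not needed for Theorem~\ref{t:main}, but it shows the mechanism in closed form. The matrix $\int U^mS^\eps(U)\,\dif U$ commutes with $G$, so it equals $\lambda_mI$ for a scalar $\lambda_m=\lambda_{-m}$. By Lemma~\ref{l:gauss} and \eqref{e:casimir}, $\lambda_m=1-\frac12m^2\eps^2+o(\eps^2)$.

Let $l^\eps$ be a simple loop enclosing $k$ plaquettes, with $k\eps^2\to t>0$. Then $\E W_{l^\eps}=\lambda_1^k\to e^{-t/2}$. By Lemma~\ref{l:marked}, for the inner plaquette $Q_{l^\eps}=UV$ with $V$ independent of $U$ and of density $S^\eps_{k-1}$. For the outer plaquette, $U$ is independent of $Q_{l^\eps}$. The negative and positive deformations thus have expectations
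\[
\lambda_1^{k-1},\quad\lambda_2\lambda_1^{k-1}\quad\text{(inner)},\qquad\qquad
\lambda_1^{k+1},\quad\lambda_1^{k+1}\quad\text{(outer)}.
\]
So $\cD_x(l^\eps)=\frac{1-\lambda_2}{2\eps^2}\lambda_1^{k-1}\to-2\frac{\dif}{\dif t}e^{-t/2}$, which is \cite[Theorem~4.1]{SSZ}. On each side, the negative deformation changes $k$ by one, and the two deformations add up to $(2-\eps^2+o(\eps^2))\lambda_1^k$. We show next that both facts hold for general loops.

\section{General loops}\label{s:general}

\subsection{Expansion of a single deformation}

Let $e$ be an edge of $\mG$ that $l$ traverses exactly once, counting both directions, and orient it along $l$. An edge used once by a closed path is not a bridge. So the faces $F$ and $F'$ on its two sides are different.

Let $x$ be a location in $l^\eps$ and $p$ a plaquette at $x$. We say that $(x,p)$ \emph{pushes $e$ into $F$} if $l^\eps$ and the suitably oriented walk $\p F^\eps$ run together along a subpath that contains both $x$ and $e^\eps$, and $p$ lies on the side of $F^\eps$. The subpaths that we need are $e^\eps$ itself, and $e^\eps$ with a short edge attached at one end.

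\begin{proposition}\label{p:key}
Suppose that $(x,p)$ pushes $e$ into $F$ for each $\eps$. Then
\begin{align}
\E W_{l^\eps\ominus_xp}&=\E W_{l^\eps}+\eps^2(\p_{F'}-\p_F)\E W_l+o(\eps^2),\label{e:first}\\
\E W_{l^\eps\ominus_xp}+\E W_{l^\eps\oplus_xp}&=2\,\E W_{l^\eps}-\eps^2\,\E W_l+o(\eps^2).\label{e:second}
\end{align}
Consequently,
\begin{equation}\label{e:pair}
\frac1{2\eps^2}\big(\E W_{l^\eps\ominus_xp}-\E W_{l^\eps\oplus_xp}\big)\to\Big(\p_{F'}-\p_F+\frac12\Big)\E W_l.
\end{equation}
\end{proposition}

\begin{proof}
Let $J_m=\E\tr(Q_p^mQ_{l^\eps})$, with $l^\eps$ read from $x$. Then $J_{-1}$, $J_0$ and $J_1$ are the expectations of the negative deformation, of $W_{l^\eps}$, and of the positive deformation. By Lemma~\ref{l:marked},
\begin{gather*}
J_m=\int K_m(Q_{l^\eps},Q_{\p F^\eps})\prod_{H\ne F}S^\eps_{k_H}(Q_{\p H^\eps})\,\dif Q,\\
K_m(g,h)=\int\tr(U^mg)\,S^\eps(U)\,S^\eps_{k_F-1}(U^{-1}h)\,\dif U.
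\end{gather*}
The function $K_m$ is unchanged when $g$ and $h$ are conjugated by the same element. We may therefore slide the common starting point of $l^\eps$ and $\p F^\eps$ along their common subpath to the beginning of $e^\eps$. For the same reason the integrand is gauge invariant, and we may set the short edge variables to $I$. This leaves an integral over the edge variables of the fixed graph $\mG$:
\begin{equation}\label{e:Jm}
J_m=\int\tr(U^mQ_l)\,S^\eps(U)\,S^\eps_{k_F-1}(U^{-1}Q_{\p F})\prod_{H\ne F}S^\eps_{k_H}(Q_{\p H})\,\dif U\,\dif Q,
\end{equation}
where $l$ and $\p F$ both begin with $e$.

\emph{The negative deformation.} Read $\p F'$ beginning with $e$ as well. Then $Q_e$ is the first factor of $Q_l$, $Q_{\p F}$ and $Q_{\p F'}$, and it appears nowhere else in \eqref{e:Jm}. Take $m=-1$ and substitute $Q_e\mapsto UQ_e$. Now $U$ survives only in
\[
\int S^\eps(U)\,S^\eps_{k_{F'}}(UQ_{\p F'})\,\dif U=S^\eps_{k_{F'}+1}(Q_{\p F'}).
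\]
Thus we have the exact identity
\[
J_{-1}=\Phi^\eps_{W_l}\big(t^\eps+\eps^2\one_{F'}-\eps^2\one_F\big).
\]
Since $J_0=\Phi^\eps_{W_l}(t^\eps)$, Lemma~\ref{l:area} gives \eqref{e:first}.

\emph{The second difference.} Apply Lemma~\ref{l:faces} in \eqref{e:Jm}, and let $Y$ collect the new variables other than $g_F$. Then $Q_l=w(g_F,Y)$ for a word $w$ that does not depend on $\eps$. Moreover $g_F=UV$, where $U,V,Y$ are independent and $U,V$ have densities $S^\eps$ and $S^\eps_{k_F-1}$. (If $F$ is unbounded, there is no $g_F$, and $w$ depends on $Y$ only.) Hence
\[
J_{-1}+J_1-2J_0=\E f_{V,Y}(U),\qquad f_{V,Y}(U)=\tr\big((U+U^{-1}-2I)\,w(UV,Y)\big).
\]
The functions $f_{V,Y}$ are bounded in $C^3(G)$, because $w$ is a fixed word. They satisfy $f_{V,Y}(e^X)=\tr\big(X^2w(V,Y)\big)+O(|X|^3)$. So $f_{V,Y}(I)=0$, and $\frac12\Delta f_{V,Y}(I)=-\tr w(V,Y)$ by \eqref{e:casimir}. Lemma~\ref{l:gauss}, applied conditionally on $(V,Y)$, yields
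\[
J_{-1}+J_1-2J_0=-\eps^2\,\E\tr w(V,Y)+o(\eps^2)=-\eps^2\,\Phi^\eps_{W_l}(t^\eps-\eps^2\one_F)+o(\eps^2).
\]
By Lemma~\ref{l:area}, this is \eqref{e:second}. Subtracting \eqref{e:second} from twice \eqref{e:first} gives \eqref{e:pair}.
\end{proof}

\subsection{Convergence of the master loop equations}

\begin{proof}[Proof of Theorem~\ref{t:main}]
The two plaquettes at $x_i$ push the edge $e_i^{\pm1}$ into its two adjacent faces. The derivatives in \eqref{e:pair} cancel in the sum, which proves \eqref{e:main1}.

The walks $\p F_4$ and $\p F_2$ contain $e_4^{-1}e_1$ and $e_3^{-1}e_2$. By Definition~\ref{d:approx}, the two sides of $e_0^\eps$ therefore belong to
\[
(e_4^\eps)^{-1}e_0^\eps e_1^\eps\subset\p F_4^\eps
\qquad\text{and}\qquad
(e_3^\eps)^{-1}e_0^\eps e_2^\eps\subset\p F_2^\eps,
\]
as in Figure~\ref{f:crossing}. The loop $l^\eps$ runs along $(e_3^\eps)^{-1}e_0^\eps e_1^\eps$ near $x$, and along $(e_4^\eps)^{-1}e_0^\eps e_2^\eps$ near $y$. So Proposition~\ref{p:key} applies to the four plaquettes at $x$ and $y$ as follows.
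\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|c|c|c}
\text{location}&F&\text{common subpath}&e&F'\\ \hline
x&F_4&e_0^\eps e_1^\eps&e_1&F_1\\
x&F_2&(e_3^\eps)^{-1}e_0^\eps&e_3^{-1}&F_3\\ \hline
y&F_2&e_0^\eps e_2^\eps&e_2&F_1\\
y&F_4&(e_4^\eps)^{-1}e_0^\eps&e_4^{-1}&F_3
\end{array}
\]
Adding \eqref{e:pair} over either pair of rows proves \eqref{e:main2}.

Finally, \eqref{e:discrete} and Lemma~\ref{l:area} give $\E W_{l^\eps}\to\E W_l$ and $\E(W_{l_1^\eps}W_{l_2^\eps})\to\E(W_{l_1}W_{l_2})$. On the left side of \eqref{e:comb}, the undifferentiated terms $\E W_l$ cancel in the limit, since $b_1+b_2=a_0+\dots+a_4=1$. What remains is the left side of \eqref{e:MM}.
\end{proof}

\begin{remark}\label{r:Im}
In \cite[Remark~5.11]{SSZ} the limit \eqref{e:pair} is written as
\[
I_F=\sum_j\int\tr(L_jQ_l)\,(\cL_j\rho_{t_F})(Q_{\p F})\prod_{H\ne F}\rho_{t_H}(Q_{\p H})\,\dif Q,
\]
with $l$ and $\p F$ beginning with $e$. This form also follows from the proof above. Apply Lemma~\ref{l:gauss} to $U\mapsto\frac12\tr\big((U^{-1}-U)w(UV,Y)\big)$ to get
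\[
\frac{J_{-1}-J_1}{2\eps^2}=-\sum_j\E\tr\big(L_j\,\cL_jw(V,Y)\big)+o(1),
\]
where $\cL_j$ acts on $V$. By Lemma~\ref{l:area}, the right side tends to the same expression with heat kernel weights. One integration by parts in $V$ turns that into $I_F$. Hence $I_F=(\p_{F'}-\p_F+\frac12)\E W_l$, which evaluates the correction terms of \cite{SSZ}.
\end{remark}

\begin{remark}
One can also resolve the crossing by $l^\eps=e_0^\eps e_1^\eps A^\eps(e_4^\eps)^{-1}(e_0^\eps)^{-1}e_2^\eps B^\eps(e_3^\eps)^{-1}$, as in \cite[Remark~5.10]{SSZ}. The plaquettes at $x$ then push $e_1$ into $F_1$ and $e_3^{-1}$ into $F_3$. So the derivatives in \eqref{e:main2} change sign. The splitting term in \eqref{e:lattice} changes sign too, and the limit is again \eqref{e:MM}.
\end{remark}

\begin{remark}
We never assumed that $F_1,\dots,F_4$ are distinct or bounded. The degenerate cases of \cite[Section~5.3]{SSZ} are thus included, without auxiliary edges.
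\end{remark}

\section{Some extensions}\label{s:ext}

\subsection{Strings}

Let $s$ be a finite collection of loops in a connected graph $\mG$, which may have edges that $s$ does not use. Let $W_s$ be the product of their Wilson loops. We approximate all the loops in one graph $\mG^\eps$, as in Definition~\ref{d:approx}.

Proposition~\ref{p:key} holds for $W_s$ whenever the whole string traverses $e$ exactly once. Indeed, the undeformed loops contribute a gauge invariant polynomial factor to \eqref{e:Jm} that does not contain $Q_e$. The substitution $Q_e\mapsto UQ_e$ leaves this factor unchanged. In the second difference only its value at $U=I$ matters, since $U+U^{-1}-2I$ vanishes there to second order.

Suppose that $s$ has a simple crossing at $v$, with strands $e_3^{-1}e_1$ and $e_4^{-1}e_2$, resolved as in Figure~\ref{f:crossing}. Let $s'$ be the string obtained by reconnecting the strands as $e_3^{-1}e_2$ and $e_4^{-1}e_1$. Put $\kappa=1$ if both strands belong to one loop, so that $s'$ is a splitting. Put $\kappa=N^{-2}$ otherwise, so that $s'$ is a merger. The lattice equations (\cite{CPS}; see \cite[Section~6.1]{SSZ}) are \eqref{e:six} with $s^\eps$ in place of $l^\eps$ and $\kappa\,\E W_{(s')^\eps}$ in place of the splitting term. The proof of Theorem~\ref{t:main} applies unchanged, and the combinations \eqref{e:comb} converge to
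\[
(\p_{t_1}-\p_{t_2}+\p_{t_3}-\p_{t_4})\,\E W_s=\kappa\,\E W_{s'}.
\]

\subsection{The groups $SU(N)$ and $SO(N)$}

Put $(\beta,\gamma)=(2,1)$ for $SU(N)$ and $(\beta,\gamma)=(1,0)$ for $SO(N)$. Use the inner product $\frac{\beta N}2\operatorname{Re}\Tr(XY^*)$, and define $S^\eps$ by the last expression in \eqref{e:model}. Then \eqref{e:casimir} becomes $\sum_jL_j^2=-cI$, with $c=1-\frac{2-\beta}{\beta N}-\frac\gamma{N^2}$.

In the proof of Lemma~\ref{l:gauss}, take $\Omega$ to be the open set bounded by the tangent cut locus of $I$. For $X\in\Omega$, the norm $|X|$ is the Riemannian distance from $I$ to $e^X$. By compactness this is at most a constant times $|e^X-I|$, which gives the Gaussian domination. The other arguments are unchanged, except that the term $\eps^2\E W_l$ in \eqref{e:second} is multiplied by $c$. So \eqref{e:main1} and \eqref{e:main2} hold with the undifferentiated $\E W_l$ replaced by $c\,\E W_l$.

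The lattice equations (\cite{CPS}; see \cite[Section~6.2]{SSZ}) are
\begin{align*}
\cD_{x_i}(l^\eps)&=c\,\E W_{l^\eps}+\cE_{x_i},\\
\cD_x(l^\eps)&=\Big(c-\frac\gamma{N^2}\Big)\E W_{l^\eps}+\E\big(W_{l_1^\eps}W_{l_2^\eps}\big)-\frac{2-\beta}{\beta N}\E W_{l_1^\eps(l_2^\eps)^{-1}}+\cE_x,
\end{align*}
and likewise at $y$. The expansion term at a location is $\cE=\frac\gamma{2\eps^2}\sum_p\E\big(\tr(Q_p^{-1}-Q_p)\,W_{l^\eps}\big)$, summed over its two plaquettes. Elements of $\mfg$ are traceless, so $\tr(e^{-\eps X}-e^{\eps X})=O(\eps^3|X|^3)$. Since $|W_{l^\eps}|\le1$, the moment bound in the proof of Lemma~\ref{l:gauss} gives $\cE=O(\eps)$. The combinations \eqref{e:comb}, with $a_0\E W_{l^\eps}$ replaced by $a_0c\,\E W_{l^\eps}$, therefore converge to
\[
(\p_{t_1}-\p_{t_2}+\p_{t_3}-\p_{t_4})\,\E W_l=\E\big(W_{l_1}W_{l_2}\big)-\frac{2-\beta}{\beta N}\E W_{l_1l_2^{-1}}-\frac\gamma{N^2}\E W_l.
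\]
This recovers \cite[Theorem~6.3]{SSZ} and its corollary.

\end{document}
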